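\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\cU}{{\cal U}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cD}{{\cal D}}
\newcommand{\sA}{{\sf A}}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\begin{center}
{\Large\bf Stability of non-circular vortons,\\[4pt]
with continuity of curvature as the criterion}\\[0.8cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}. Vorton equilibria of arbitrary piecewise smooth shape are examined in flat spacetime of any dimension, in the supersonic regime relevant to cosmic strings. It is proved that the linearly stable states occupy a positive area in the plane of the two characteristic speeds if and only if the tangent and the curvature vector are continuous. In that case they have density one at the transonic line and, for a generic equation of state, in the weak current limit. A jump in curvature gives almost every state infinitely many growing modes. A kink does so with growth rates bounded below by an explicit function of the kink angles.

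\section{Linear perturbations of a stationary loop}

\subsection{Equilibrium states of arbitrary shape}

Work on the stability of vortons, the stationary states of rotating elastic string loops, has concentrated on circles. Carter and Martin \cite{CM,Martin} reduced the circular problem to a cubic equation for each azimuthal mode. Their analysis has since been re-examined \cite{NQV}, tested against field theory simulations \cite{BCP}, and extended to weakly nonlinear waves \cite{T1}. A vorton can however have any shape, and Carter's review \cite{Carter} leaves the stability of the other shapes open. The corresponding Newtonian motions were studied by Healey and Papadopoulos \cite{HP} and their stability by Healey \cite{Healey}, while ripples on knotted examples have recently been simulated \cite{T2}. I know of no published result that decides the stability of a non-circular loop in the supersonic regime. That regime is typical of conducting cosmic strings \cite{Peter}, and is the only one in which circles can be unstable.

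We consider a string with energy density $\cU$ and tension $\cT$ in flat spacetime with $D\geq2$ space dimensions. Its wiggle speed is $v=\sqrt{\cT/\cU}$ and its sound speed is $c=\sqrt{-d\cT/d\cU}$. If it runs along a fixed closed curve with uniform speed $v$, the spatial stress in the rest frame of the curve vanishes, so it is in equilibrium. We call the curve the {\it shape} and the pair $(v,c)$ the {\it state}.

The unit of length is chosen to make the circumference $2\pi$. We write $s$ for arc length, $e$ for the unit tangent and $K=e'$ for the curvature vector. The shape is assumed to consist of finitely many arcs, each of class $C^4$ up to its ends. Thus $K$ may jump, and so may $e$, in which case there is a kink. The supersonic states, $0<c<v<1$, will be labelled by
\begin{equation}
\ep=\frac{v-c}{v+c}\,,\qquad b=\ep\,\frac{1+v^2}{1-v^2}\,,
\end{equation}
which range over $0<\ep<1$, $b>\ep$.

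It will be shown that {\it the linearly stable states of a given shape fill a positive area of this region if and only if $e$ and $K$ are both continuous}. This follows from three more detailed results, (A), (B) and (C), derived in Subsections \ref{measure}, \ref{cover} and \ref{kink}.

Three of the underlying ideas are classical. Instability comes from collisions between modes of opposite Krein signature \cite{YS}. The widths of the resonances depend on the smoothness of the coefficients, as they do for Hill's equation \cite{Hoch}. Stability is obtained by removing resonant parameters, as in KAM theory \cite{Kuksin}.

\subsection{The first order perturbation system}

Put $\gamma=(1-v^2)^{-1/2}$ and introduce the comoving coordinates $\tau=\gamma(t-vs)$, $\sigma=\gamma(s-vt)$. In terms of the induced metric $h_{ij}$, the action is
\[
-\int\sqrt{-h_{\tau\tau}}\;\lambda\,\cU(\lambda)\,d\tau\,d\sigma\,,\qquad
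\lambda^2=h_{\sigma\sigma}-h_{\tau\sigma}^2/h_{\tau\tau}\,,
\]
where $\lambda$ is the stretch relative to equilibrium. At $\lambda=1$ the first two derivatives of $\lambda\,\cU$ are $\cT$ and $c^2(\cU-\cT)$.

Let $\xi$ be a displacement. Resolve its derivatives $\xi_\tau,\xi_\sigma$ into components along the unperturbed $\tau$ direction (label 0), along the $\sigma$ direction (label 1), and normal to the worldsheet. To second order,
\begin{align*}
\sqrt{-h_{\tau\tau}}&=1+\xi_\tau^0-\tfrac12\big((\xi_\tau^1)^2+|\xi_\tau^\perp|^2\big)\,,\\
\lambda&=1+\xi_\sigma^1+\tfrac12\big((\xi_\tau^1)^2+|\xi_\sigma^\perp|^2\big)-\xi_\tau^1\xi_\sigma^0\,.
\end{align*}
By reparametrising $\tau$ we can make $\xi$ purely spatial, so that $\xi_i^1=\gamma\,e\cdot\xi_i$ and $\xi_i^0=-v\xi_i^1$. The quadratic part of the Lagrangian is then
\[
\tfrac12\,\cU\big(|\xi_\tau|^2-v^2|\xi_\sigma|^2+(v^2-c^2)(e\cdot\xi_\sigma)^2\big)\,.
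\]
With $\cD=\partial_s+v\partial_t$, its field equation is
\begin{equation}\label{eom}
\cD\big(\xi_t+\varpi\,(e\cdot\cD\xi)\,e\big)+\mu\,\xi_{tt}=0\,,\qquad
\mu=\frac{1-v^2}{2v}\,,\quad \varpi=\frac{v^2-c^2}{2v(1-v^2)}\,.
\end{equation}

We now introduce $g=-\varpi\,e\cdot\cD\xi$, which is proportional to the tension perturbation, and the flux $p=\xi_t-ge$. Equation (\ref{eom}) becomes $\cD p=-\mu(p_t+g_te)$. Since $e\cdot e'=0$, the definition of $g$ gives $\cD g+e\cdot\cD p=-g_t/\varpi$. Using $1/(\varpi\mu)=2+\ep+1/\ep$, we obtain for $y=(p,g)$ the system
\begin{equation}\label{evol}
y_s+\frac{\mu}{\ep}\,(b+\sA)\,y_t=0\,,\qquad
\sA=\begin{pmatrix}0&\ep e\\-\ep e^T&1+\ep^2\end{pmatrix}.
\end{equation}

A state will be called {\it stable} if every solution satisfies $\|y(t)\|\leq C\|y(0)\|$ in $L^2$, with $C$ independent of the time and the solution. This bounds the perturbations of velocity and tension. It allows the harmless drift of $\xi$ due, for example, to a uniform boost.

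A {\it mode} is a solution proportional to $e^{-i\omega t}$, and so corresponds to a periodic solution of
\begin{equation}\label{mode}
y'=iz\,(b+\sA)\,y\,,\qquad z=\mu\omega/\ep=x+i\eta\,.
\end{equation}
It is {\it growing} if $\eta>0$. For $\omega\neq0$, reversing the steps above shows that $\xi=i(p+ge)/\omega$ is a non-zero solution of (\ref{eom}). The modes are given by the zeros of the entire function $\Delta(z)=\det(1-M(z))$, where $M$ is the monodromy matrix of (\ref{mode}). The system has the form of a Manakov operator (see e.g.\ \cite{Kor}), except that the spectral parameter also multiplies the potential.

No derivative of $e$ occurs in (\ref{mode}), so the equation applies at a kink, across which $p$ and $g$ are continuous. This is the junction condition obtained by rounding off the kink, because $M$ depends continuously on $e\in L^1$, locally uniformly in $z$. In particular, by Hurwitz's theorem, each growing mode survives any sufficiently tight rounding.

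As a check, take a circle and an in-plane mode of azimuthal number $N$. With $X=bz/N$, equation (\ref{mode}) gives
\[
\big((1-X)^2-N^{-2}\big)\big(b-(1+b+\ep^2)X\big)+\ep^2X^2(1-X)/b=0\,.
\]
Up to a constant factor this is the cubic in \cite{Carter}, whose parameters are $\Gamma=-b^2/((1+b)(b+\ep^2))$ and $\xi=\Gamma\ep^2/b^2$.

\subsection{The conserved form and the low frequency modes}\label{low}

With $J=\diag(1_D,-1)$ the matrix $J\sA$ is symmetric, so
\[
[y,\tilde y]=\oint\tilde y^*J(b+\sA)\,y\;ds
\]
is a Hermitian form, conserved by (\ref{evol}). For two solutions of (\ref{mode}) we have
\[
(y_2^*Jy_1)'=i(z_1-\bar z_2)\,y_2^*J(b+\sA)y_1\,.
\]
Modes with distinct real $z$ are therefore orthogonal, and a mode with non-real $z$ has $[y,y]=0$. The same identity gives $M(\bar z)^*JM(z)=J$, so the spectrum is invariant under $z\mapsto\bar z$. Complex conjugation makes it invariant under $z\mapsto-\bar z$ as well.

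Consider a mode with $z\neq0$ and $|x|\leq1/(2b)$, and put $f=bp+\ep ge$. Since $p'=izf$, the Fourier coefficients satisfy $(m-bz)f_m=m\,\ep\,(ge)_m$. For $m\ne0$ we have $|m-bz|\geq|m|/2$, and $f_0=0$. Hence $\|f\|\leq2\ep\|g\|$, which also shows that $g$ does not vanish identically. It follows that
\[
[y,y]=\frac{\|f\|^2-\ep^2\|g\|^2}{b}-(1+b+\ep^2)\|g\|^2
\leq\Big(\frac{3\ep^2}{b}-1-b-\ep^2\Big)\|g\|^2<0\,,
\]
because $b>\ep$ and $1+\ep^2\geq2\ep$. Thus {\it for every shape, a growing mode must have $|x|>1/(2b)$.}

The modes with $z=0$ are the constants. On them the form is non-degenerate, since $\oint e\,ds=0$.

\subsection{The adapted frame}\label{frame}

On each arc choose orthonormal normals ${\bf n}_1,\dots,{\bf n}_{D-1}$ that are parallel in the sense of Bishop \cite{Bishop}, so that ${\bf n}_j'=-\kappa_je$ and $K=\sum\kappa_j{\bf n}_j$. Put $\tanh\chi=\ep$, and let $F$ be the matrix with columns
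\[
({\bf n}_j,0)\,,\qquad(e\cosh\chi,\ \sinh\chi)\,,\qquad(e\sinh\chi,\ \cosh\chi)\,.
\]
Then $F^TJF=J$ and $\sA F=F\Lambda$, where $\Lambda=\diag(0_{D-1},\ep^2,1)$. The substitution $y=Fu$ gives
\begin{equation}\label{ad}
u'=\big(iz(b+\Lambda)-V\big)u\,,\qquad
V=\begin{pmatrix}0&\kappa\cosh\chi&\kappa\sinh\chi\\
-\kappa^T\cosh\chi&0&0\\ \kappa^T\sinh\chi&0&0\end{pmatrix}.
\end{equation}
The three blocks describe forward wiggles, forward sound and backward sound. Their speeds along the curve are $v_+=2v/(1+v^2)$ and $c_\pm=(v\pm c)/(1\pm vc)$, and
\begin{equation}\label{speeds}
\omega/z=b\,v_+=(b+\ep^2)\,c_+=(1+b)\,c_-\,.
\end{equation}
The conserved form is negative only on the last block.

If $e$ is continuous, we continue the frame along the real line. It returns rotated by a holonomy $R\in SO(D-1)$, independent of the state. Thus $F(s+2\pi)=F(s)\cR$ with $\cR=\diag(R,1,1)$, and periodicity of $y$ means that $u(s)=\cR\,u(s+2\pi)$.

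With or without kinks, (\ref{ad}) shows that $M$ is bounded on horizontal strips, and tends uniformly to zero as $\eta\to+\infty$. All the modes therefore lie in one strip. Jensen's formula, applied to discs centred on a line where $|\Delta|\geq\frac12$, shows that the number of modes with $x$ in a unit interval is bounded independently of the interval.

\section{Loops with continuous curvature}

\subsection{Separation of the backward sound wave}

Throughout this section $e$ and $K$ are continuous, $b\leq b_1$ and $\ep\leq\ep_1<1$. Unless stated otherwise, constants depend only on the shape, $b_1$ and $\ep_1$.

Group the first $D$ components together, writing $\Lambda=\diag(\Lambda_+,1)$, $\cR=\diag(\cR_+,1)$ and
\[
V=\diag(V_+,0)+B(k)\,,\qquad
B(\phi)=\begin{pmatrix}0&\phi\\ \phi^*&0\end{pmatrix},\qquad k=(\kappa,0)\sinh\chi\,.
\]
The matrix $Q=1-\Lambda_+$ has bounded inverse and satisfies $Qk=k$. Consider a mode with
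\begin{equation}\label{range}
\eta\geq0\,,\qquad x>1/(2b)\,,\qquad \ep\leq\delta\,bx\,,
\end{equation}
where $\delta$ is a small constant, and put $\rho=\ep/x^2$.

Since $k$ is continuous and piecewise $C^2$, the function $\psi_0=-Q^{-1}(k'+V_+k)$ has size and variation $O(\ep)$ over a period. Let $\psi(s)$ be its average over $[s,s+1/x]$. Then $\max|\psi|$, $\oint|\psi'|$ and $x\oint|\psi-\psi_0|$ are all $O(\ep)$. We substitute
\[
u=Sw\,,\qquad S=\exp B(\phi)\,,\qquad \phi=ik/x+\psi/x^2\,.
\]
This preserves $J$ and the twisted periodicity condition, and $S-1=O(\ep/x)$.

We expand $S^{-1}\big(ix(b+\Lambda)-V\big)S-S^{-1}S'$ in commutators with $B(\phi)$. The off-diagonal terms of degree at most one in $\phi$ add up to $B$ applied to
\[
-k-ixQ\phi-V_+\phi-\phi'=-\frac{i}{x}\,Q(\psi-\psi_0)-\frac{V_+\psi+\psi'}{x^2}\,,
\]
whose $L^1$ norm is $O(\rho)$. The leading diagonal correction is
\[
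\big(\tfrac12-1\big)\big[B(k),B(ik/x)\big]=\frac ix\,\diag\big(kk^T,-|k|^2\big)\,.
\]
Every other correction is bounded by a multiple of $x|\phi|^3+|\phi|^2+|\phi||\phi'|+\ep^2/x^2$, whose integral is $O(\rho)$. Hence
\begin{equation}\label{nf}
w'=\big(i\diag(H,h)-\eta W+E\big)w\,,\qquad \oint\|E\|\,ds\leq C\rho\,,
\end{equation}
with the Hermitian blocks
\[
H(x)=x(b+\Lambda_+)+iV_++\frac{kk^T}{x}\,,\qquad h(x)=(1+b)x-\frac{|k|^2}{x}\,.
\]
Here $W=S^{-1}(b+\Lambda)S$. If $\delta$ is small enough, (\ref{range}) gives
\begin{equation}\label{W}
\|W-b-\Lambda\|\leq C\ep/x\leq b/4\,,\qquad \|u\|^2\leq2\|w\|^2\,.
\end{equation}

\subsection{The resonance condition}\label{res}

Let $\Theta(x)$ be the mean of $h(x)$ round the loop, so that $\Theta'\geq1$ for $x>0$. For an integer $n\geq1$, let $x_n$ be the positive root of $\Theta(x)=n$. Define the unitary matrix
\[
P_n=\cR_+\Phi(2\pi)\,,\qquad \Phi'=iH(x_n)\Phi\,,\quad\Phi(0)=1\,.
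\]

Suppose that a mode in the range (\ref{range}) is nearly neutral, in the sense that
\begin{equation}\label{neutral}
|[y,y]|\leq\tfrac18\,b\,\|u\|^2\,.
\end{equation}
Every growing mode has this property. We shall deduce that some $P_n$ has an eigenvalue close to 1.

By (\ref{nf}) and (\ref{W}), $(\ln|w|)'\leq-\frac34b\eta+\|E\|$. Since $|w|$ is periodic, it follows that
\[
\eta\leq C\rho/b\,,\qquad \max|w|\leq C\min|w|\,.
\]
Normalise by $\max|w|=1$ and write $w=(\alpha,\beta)$, with $\alpha\in\mathbb C^D$. We have $[y,y]=\oint w^*JWw\,ds$, so (\ref{W}) and (\ref{neutral}) give
\[
\Big|\oint\big(\alpha^*(b+\Lambda_+)\alpha-(1+b)|\beta|^2\big)ds\Big|\leq\tfrac12\,b\,\|w\|^2\,.
\]
Thus $\|\alpha\|^2\geq\frac14\|w\|^2$ and $\|\beta\|^2\geq b\|w\|^2/(2+4b)$. In particular $\max|\alpha|\geq1/C$ and $\max|\beta|\geq\sqrt b/C$.

The last component of (\ref{nf}) shows that
\[
\oint|\beta'-ih\beta|\,ds\leq C(\rho+\eta b+\eta\max|\beta|)\,.
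\]
Apply Duhamel's formula over one period, starting where $|\beta|$ is greatest, and divide by $\max|\beta|$. This gives $|\Theta(x)-n|\leq C\rho/b$ for some integer $n$. By (\ref{range}) we then have $n=(1+b)x+O(\delta)$, while $(1+b)x>\frac12$. So $n\geq1$, the number $n$ is comparable with $x$, and $|x-x_n|\leq C\rho/b$.

Because $\ep<b$, we have $\|\partial_xH\|\leq Cb$ between $x$ and $x_n$. The remaining components of (\ref{nf}) therefore give
\[
\oint|\alpha'-iH(x_n)\alpha|\,ds\leq C\big(\rho+\eta b+b\,|x-x_n|\big)\leq C\rho\,.
\]
Duhamel's formula now shows that $P_n$ has an eigenvalue within $C\rho$ of 1.

We conclude that there is a constant $C_0$ such that {\it any mode satisfying (\ref{range}) and (\ref{neutral}) yields an integer $n\geq x/C_0$ for which}
\begin{equation}\label{rescond}
{\rm dist}\,(1,\,{\rm spec}\,P_n)\leq C_0\,\ep/n^2\,,\qquad n\geq1/(2C_0b)\,.
\end{equation}
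A state will be called {\it resonant} if (\ref{rescond}) holds for some $n$.

\subsection{Boundedness in the non-resonant case}\label{bound}

Fix a non-resonant state with $\ep\leq\delta/2$. The last condition in (\ref{range}) then follows from the second. By the preceding result, Subsection \ref{low} and the symmetries of the spectrum, all modes have real $z$ and the form is non-degenerate on each eigenspace. Moreover (\ref{neutral}) fails for every mode with $|z|>1/(2b)$. We show that this implies stability, with constants that may now depend on the state.

Use the Hilbert product $\langle u,\tilde u\rangle=\oint\tilde u^*(b+\Lambda)u\,ds$ and its norm, so that the conserved form is $\langle Ju,\tilde u\rangle$. Up to a rescaling of time, the evolution is generated by
\[
{\cal A}=-i(b+\Lambda)^{-1}(\partial_s+V)\,.
\]
This is a bounded perturbation of a self-adjoint operator with Hilbert--Schmidt resolvent. By Keldysh's theorem \cite[Ch.~V, \S10]{GK}, the root vectors of any such operator span a dense subspace.

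There are no Jordan chains. Indeed $\cal A$ is symmetric for the conserved form, so an eigenvector in the range of ${\cal A}-z$ would be orthogonal to its own eigenspace. We can thus choose a complete set of eigenvectors with $[u_j,u_l]=\pm\delta_{jl}$. Their norms are uniformly bounded, since (\ref{neutral}) fails for all but finitely many.

Take any finite subset of them, and let $\cal B$ be the norm of its Gram matrix $\langle u_j,u_l\rangle$. The operator ${\cal V}={\cal A}-{\cal A}^*$ is bounded, and
\[
(z_j-z_l)\langle u_j,u_l\rangle=\langle{\cal V}u_j,u_l\rangle\,.
\]
By Subsection \ref{frame}, a bounded number of the $z_l$ lie in each unit interval. Treating the terms with $|z_j-z_l|<1$ separately, and applying the Cauchy--Schwarz inequality to the others, we get
\[
{\cal B}\leq\max_j\sum_l|\langle u_j,u_l\rangle|
\leq C+C\max_j\Big(\sum_l|\langle{\cal V}u_j,u_l\rangle|^2\Big)^{1/2}
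\leq C+C\sqrt{\cal B}\,.
\]
So $\cal B$ is bounded independently of the subset.

For a finite sum $u=\sum a_ju_j$ we have $|a_j|=|\langle Ju,u_j\rangle|$, and hence
\[
\|u\|^2\leq{\cal B}\sum|a_j|^2\leq{\cal B}^2\|u\|^2\,.
\]
The evolution leaves each $|a_j|$ unchanged, and such sums are dense. Therefore {\it every non-resonant state with $\ep\leq\delta/2$ is stable.}

\subsection{Measure of the resonant states}\label{measure}

A given equation of state provides only a one-parameter family of states. We therefore consider a $C^1$ curve $\ep=\ep(b)$, defined on an interval $I\subset(0,b_1]$, with
\begin{equation}\label{twist}
\Big|\frac{d\ep}{db}\Big|\leq A_0\,,\qquad \frac{d}{db}\,\frac{b+\ep^2}{1+b}\geq\frac1{A_0}\,.
\end{equation}
By (\ref{speeds}), the second condition says that $c_-/c_+$ increases along with $c_-/v_+$. For a suitable $A_0$ it holds when $\ep$ is constant, and also whenever $\ep$ is small enough and has bounded derivative. Constants may now depend on $A_0$. We write $\bar\ep$ and $\bar b$ for the suprema of $\ep$ and $b$ on $I$.

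Solving the quadratic equation for $x_n$ shows that $x_n-n/(1+b)$ and its derivative along the curve are $O(\ep/n)$. Hence
\[
\frac{d}{db}H(x_n)=n\,\frac{d}{db}\,\frac{b+\Lambda_+}{1+b}+O(\ep)\,.
\]
By (\ref{twist}), this Hermitian matrix lies between $n/C$ and $Cn$ whenever $\bar\ep/n$ is small enough. Now
\[
-iP_n^{-1}\frac{dP_n}{db}=\int_0^{2\pi}\Phi^{-1}\,\frac{dH(x_n)}{db}\,\Phi\;ds\,,
\]
so the $D$ eigenphases of $P_n$ increase at rates comparable with $n$. Each comes near at most $2+Cn|I|$ multiples of $2\pi$. The set $Z_n\subset I$ on which (\ref{rescond}) holds therefore has measure
\begin{equation}\label{Zn}
|Z_n|\leq C\,\bar\ep\,\big(n^{-3}+|I|\,n^{-2}\big)\,.
\end{equation}

The bounds (\ref{Zn}) are summable. By the Borel--Cantelli lemma, almost every $b$ belongs to only finitely many $Z_n$. For such $b$ the growing modes have bounded $|x|$, by Subsection \ref{res}, and so are finite in number.

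If $\bar\ep$ is small, (\ref{Zn}) holds for all $n$, and $Z_n$ is empty for $n<1/(2C_0\bar b)$. Summation then shows that the resonant states have measure at most $C\bar\ep\,\bar b^2$.

Suppose finally that $\ep\to0$ at an endpoint $b_0$ of $I$, and restrict to the adjoining interval of length $l$, on which $\bar\ep\leq A_0l$. If $b_0=0$, the resonant measure is $O(l^3)$. If $b_0>0$, we use the fact that at $\ep=0$ we have $k=0$, $\Lambda_+=0$ and $V_+=O^{-1}O'$, where $O=({\bf n}_1,\dots,{\bf n}_{D-1},e)$. The holonomy then cancels from $P_n$, so
\[
P_n\to\exp\big(2\pi i\,nb_0/(1+b_0)\big)\qquad\hbox{as }b\to b_0\,.
\]
Thus each fixed $Z_n$ is empty for small $l$, unless $nb_0/(1+b_0)$ is an integer. By (\ref{Zn}) and dominated convergence, the upper limit of the resonant fraction is at most $C\sum n^{-3}$, summed over these exceptional $n$. Together with Subsection \ref{bound}, this proves the following.

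\medskip
{\bf (A)} {\it Let $e$ and $K$ be continuous, and consider a family of states satisfying (\ref{twist}).

(i) Almost every state of the family has at most finitely many growing modes.

(ii) If $\bar\ep$ is below a positive threshold, all its states are stable outside a set of measure at most $C\bar\ep\,\bar b^2$. The threshold and $C$ depend only on the shape and on $b_1,\ep_1,A_0$.

(iii) If $\ep\to0$ at an endpoint $b_0$ that is zero or irrational, the stable states have density one there. If instead $b_0/(1+b_0)$ is a positive fraction with lowest denominator $q$, their lower density is at least $1-C/q^3$.}

\section{Loops with discontinuous curvature}

\subsection{Windows of instability}\label{windows}

Now let $e$ be continuous, and let $\kappa$ have non-zero jumps $\kappa^{(j)}$ at points $0<s_j<2\pi$. Consider a $C^1$ family $\ep(b)$ on a compact interval $I_0$ on which $d(\ep^2)/db$ is never an integer. Constants may depend on the shape and on this family.

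Let $Y$ be the matrix with zero diagonal blocks that solves $[\Lambda,Y]=V$. Its wiggle--backward block is $-\kappa\sinh\chi$, and its backward--wiggle block is $\kappa^T\sinh\chi$. On each arc, the substitution $u=(1+Y/iz)w$ turns (\ref{ad}) into
\begin{equation}\label{wkb}
w'=\Big(iz(b+\Lambda)+\frac iz\,(VY+Y')+O(z^{-2})\Big)w\,.
\end{equation}
At $s_j$ the vector $w$ is multiplied by $1+iY^{(j)}/z+O(z^{-2})$, where $Y^{(j)}$ is the jump of $Y$.

After removal of the leading exponential, the off-diagonal blocks of $VY+Y'$ acquire oscillatory factors. An integration by parts on each arc shows that they contribute $O(z^{-2})$. Uniformly for $|\eta|\leq1$, the monodromy is therefore conjugate to
\begin{equation}\label{mono}
\cR\,e^{2\pi iz(b+\Lambda)}\Big(1+\frac iz\Big(G+\sum_je^{-iz\Lambda s_j}\,Y^{(j)}e^{iz\Lambda s_j}\Big)+O(z^{-2})\Big)\,.
\end{equation}
Here $G$ is the integral of the diagonal blocks of $VY$. These are real multiples of $\kappa\kappa^T$ or $|\kappa|^2$, so $G$ is real and symmetric.

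Choose an eigenvalue $e^{-2\pi i\theta}$ of $R$ whose orthogonal eigenprojector $\Pi$ does not annihilate all the $\kappa^{(j)}$. For integers $\ell,m$, with $\ell$ large, define
\[
z_\ell=\ell-\theta\,,\qquad b_{\ell m}=\frac{m+\theta}{\ell-\theta}\,,\qquad
f_\ell=\sum_j\Pi\kappa^{(j)}e^{iz_\ell s_j}\,.
\]
At $(z_\ell,b_{\ell m})$ the leading factor in (\ref{mono}) equals 1 both on the range of $\Pi$ and on the backward block.

We call $(\ell,m)$ {\it good} if $b_{\ell m}$ lies in $I_0$, if $|f_\ell|\geq a_1$, and if the forward sound phase $z_\ell\big(b_{\ell m}+\ep^2(b_{\ell m})\big)$ is at distance at least $a_1$ from the integers. For a small enough constant $a_1>0$ such pairs are plentiful, for two reasons. First, $|f_\ell|^2$ is bounded, and its mean over a long range of $\ell$ tends to $\sum|\Pi\kappa^{(j)}|^2>0$. Second, increasing $m$ by one changes the forward sound phase, modulo 1, by a value of $d(\ep^2)/db$, so two consecutive phases cannot both be near integers. Hence there is $a_2>0$ such that, for every subinterval $I\subset I_0$ and all large $N$,
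\begin{equation}\label{count}
\#\{\hbox{good }(\ell,m):\ N\leq\ell\leq2N,\ b_{\ell m}\in I\}\geq a_2N^2|I|\,.
\end{equation}

Near a good pair, write $\hat b=b_{\ell m}$ and put $z=z_\ell+\zeta/z_\ell$, $b=\hat b+d/z_\ell^2$, with $\zeta$ and $d$ bounded. Subtract the identity from (\ref{mono}). The block belonging to the other wiggle eigenspaces and to forward sound is uniformly invertible, and its couplings to the rest are $O(1/\ell)$. On taking the Schur complement, the mode condition becomes $\det{\sf N}+O(1/\ell)=0$, with an error analytic in $\zeta$. The reduced matrix is
\[
{\sf N}=\begin{pmatrix}\lambda+G_0&f\\-f^*&\big((1+\hat b)\lambda-2\pi d\big)/\hat b+G_-\end{pmatrix},
\qquad\lambda=2\pi(d+\hat b\,\zeta)\,.
\]
Here $f=-f_\ell\sinh\chi$, the Hermitian matrix $G_0$ is the compression of $G$ to the range of $\Pi$, and $G_-$ is real. These are all evaluated at $\ep(\hat b)$.

For non-real $\lambda$, the equation $\det{\sf N}=0$ reads
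\[
2\pi d/\hat b=(1+\hat b)\lambda/\hat b+G_-+f^*(\lambda+G_0)^{-1}f\,.
\]
The right side is real when $|(\lambda+G_0)^{-1}f|^2=(1+\hat b)/\hat b$. This last equation has a solution with $\im\lambda>0$. To see this, follow the vertical half-line above an eigenvalue of $-G_0$ along whose eigenspace $f$ has a component: on it the norm falls from infinity to zero. Thus, for some real $d$, the polynomial $\det{\sf N}$ has a root with $\im\zeta>0$.

By Rouch\'e's theorem, such a root persists under small changes of $d$, $\hat b$ and $f$, and under the $O(1/\ell)$ error. The pairs $(\hat b,f)$ range over a compact set on which $f\neq0$, so the constants can be chosen uniformly. Hence {\it every good pair with $\ell$ large has a window $I_{\ell m}$, of length $a_3/\ell^2$ and within $C/\ell^2$ of $b_{\ell m}$, throughout which there is a mode with $|z-z_\ell|\leq C/\ell$ and $\im z\geq a_3/\ell$.} Here $a_3$ is a positive constant.

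\subsection{Covering by the windows}\label{cover}

It remains to show that almost every $b$ lies in infinitely many windows. This is a version of the inhomogeneous Khintchine theorem \cite{Szusz} in which only the good pairs are allowed. We prove it by a counting argument of the ubiquity type \cite{BDV}.

Fix a subinterval $I\subset I_0$. Let $\nu(b)$ be the number of good pairs with $N\leq\ell\leq2N$ and $b\in I_{\ell m}$. By (\ref{count}), $\int_I\nu\,db\geq a_4|I|$ for large $N$, with $a_4>0$ independent of $I$.

The pairs counted by $\nu(b)$ are lattice points in the parallelogram
\[
N\leq\ell\leq2N\,,\qquad |(\ell-\theta)b-m-\theta|\leq C_1/N\,,
\]
where $C_1$ is a constant. Its area is $2C_1$, and for large $N$ it contains at most one point for each $\ell$, so $\nu\leq N+1$. If these points are not collinear, their convex hull can be cut into at least $\nu-2$ lattice triangles. Each has area at least $\frac12$, so then $\nu\leq4C_1+2$.

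Consequently, if $\nu(b)>j\geq4C_1+2$, the points are collinear. The closest two then differ by an integer vector $(q,r)$ with
\[
1\leq q\leq N/j\,,\qquad|qb-r|\leq2C_1/(jN)\,.
\]
For each $q$ at most $q|I|+2$ values of $r$ are possible, so
\[
|\{b\in I:\nu>j\}|\leq\sum_{q\leq N/j}(q|I|+2)\,\frac{4C_1}{jNq}
\leq\frac{4C_1|I|}{j^2}+\frac{8C_1(1+\ln N)}{jN}\,.
\]
Choose an integer $j_1\geq4C_1+2$ with $8C_1/j_1\leq a_4/2$. Summing over $j$ gives
\[
a_4|I|\leq\int_I\nu\,db\leq j_1\,|\{b\in I:\nu>0\}|+\tfrac12a_4|I|+O\big(N^{-1}\ln^2N\big)\,.
\]

For every large $N$, the windows with $N\leq\ell\leq2N$ therefore cover at least the fraction $a_4/(3j_1)$ of $I$. The set of points lying in infinitely many windows occupies at least the same fraction. Since this fraction does not depend on $I$, Lebesgue's density theorem shows that the set has full measure in $I_0$. Exhausting a general family by countably many such intervals gives the following.

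\medskip
{\bf (B)} {\it Let $e$ be continuous and $K$ discontinuous. On any $C^1$ family $\ep(b)$ for which $d(\ep^2)/db$ is almost nowhere an integer, almost every state has infinitely many growing modes.}

\subsection{The case of a kinked loop}\label{kink}

Suppose now that the arcs have lengths $l_j$, and that at the end $s_j$ of the $j$th arc the tangent turns through an angle $\varphi_j\in[0,\pi]$. At least one of these angles is assumed to be non-zero. Continuity of $y$ means that at $s_j$ the vector $u$ is multiplied by ${\sf T}_j=F(s_j+)^{-1}F(s_j-)$. Since $F^{-1}=JF^TJ$, the last diagonal entry of ${\sf T}_j$ is
\[
t_j=\cosh^2\chi-\sinh^2\chi\,\cos\varphi_j=1+\frac{(v-c)^2}{2vc}\,\sin^2\frac{\varphi_j}{2}\,.
\]
We put ${\cal K}=\sum\ln t_j$, which is positive.

Apply (\ref{wkb}) on each arc. As $x\to\infty$ in any horizontal strip, it shows that the monodromy is conjugate to
\[
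e^{2\pi izb}M_\infty(z)+O(1/x)\,,\qquad
M_\infty(z)=\prod_j{\sf T}_j\,e^{iz\Lambda l_j}\,,
\]
with the factors ordered round the loop.

We now use a form of Herman's averaging device \cite{Herman}. For each positive integer $N$, the trace of $(e^{-2\pi iz}M_\infty)^N$ is a finite sum of exponentials in $z$ with real frequencies. Zero frequency occurs only when the backward block is selected in every factor. The mean of this trace along any horizontal line is therefore $e^{N\cal K}$. The trace is at most $D+1$ times the $N$th power of the spectral radius. Letting $N\to\infty$, we find that the spectral radius $r(z)$ of $e^{2\pi izb}M_\infty(z)$ satisfies
\[
\sup_x\,r(x+i\eta)\geq\exp\big({\cal K}-2\pi(1+b)\eta\big)\,.
\]

Fix $0<\eta_1<{\cal K}/(2\pi(1+b))$. Then $r>1$ somewhere on the line $\eta=\eta_1$, whereas $r\to0$ as $\eta\to\infty$. By continuity there is a point $z_*$, with $\im z_*>\eta_1$, at which $e^{2\pi izb}M_\infty$ has an eigenvalue $e^{-i\vartheta}$ of modulus one.

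Suppose that $2\pi b$ is not a rational linear combination of the numbers $l_j$ and $\ep^2l_j$. This excludes only countably many parabolas $b=q_1+q_2\ep^2$. By Kronecker's theorem there is then a real sequence $X_n\to\infty$ along which
\[
e^{iX_nl_j}\to1\,,\qquad e^{iX_n\ep^2l_j}\to1\,,\qquad e^{2\pi iX_nb}\to e^{i\vartheta}\,.
\]
It follows that $\Delta(z+X_n)$ converges locally uniformly to $\det\big(1-e^{i\vartheta}e^{2\pi izb}M_\infty(z)\big)$. This limit vanishes at $z_*$, but not identically, since it tends to 1 as $\eta\to\infty$. Hurwitz's theorem thus gives modes at $z=X_n+z_*+o(1)$. Converting to $\omega$ by (\ref{speeds}) and restoring the circumference $L$, we obtain the following.

\medskip
{\bf (C)} {\it For a kinked loop, every supersonic state outside a countable union of parabolas $b=q_1+q_2\ep^2$ has infinitely many growing modes, and along a sequence of them with frequency tending to infinity}
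\begin{equation}\label{rate}
\limsup\ \im\omega\ \geq\ \frac{v-c}{(1-vc)\,L}\;\sum_j\ln\Big(1+\frac{(v-c)^2}{2vc}\,\sin^2\frac{\varphi_j}{2}\Big)\,.
\end{equation}

\section{Stability criterion for non-circular vorton states}

\subsection{General equation of state}

If $e$ and $K$ are continuous, apply (A)(ii) to the lines of constant small $\ep$, with $\ep<b<1$. On each line the resonant states have measure $O(\ep)$. By Fubini's theorem the stable states fill a positive area.

If $e$ is continuous but $K$ is not, apply (B) to the curves $\ep^2=\frac12b+{\rm const}$, which foliate the supersonic region. The states with infinitely many growing modes form a Borel set, so they have full area. If there is a kink, the same conclusion follows from (C). Thus:

\medskip
{\it A piecewise $C^4$ vorton is linearly stable on a set of supersonic states of positive area if and only if its tangent and its curvature vector are continuous. If either is discontinuous, almost every supersonic state has infinitely many growing modes.}
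\medskip

For example, an ellipse falls in the first class however eccentric it is. A stadium made of two semicircles and two straight segments falls in the second, however close it is to a circle.

The two kinds of endpoint in (A)(iii) have simple meanings. The case $b_0=0$ includes any transversal crossing of the transonic line $c=v$. The case $b_0>0$ is the weak current limit $v,c\to1$, with
\[
\frac{1-v^2}{1-c^2}\to\frac1{2b_0+1}\,.
\]
For a circle, the exceptional slopes in this limit are $1/(2N-1)$ \cite{Carter}, corresponding to integer $b_0$. Result (A) extends that conclusion to all shapes with continuous curvature. Only rational slopes can be exceptional, and the fraction of states lost at such a slope is $O(q^{-3})$.

\subsection{Application to the logarithmic model}

Conducting cosmic strings are commonly represented by the Lagrangian $-m^2-\frac12m_\star^2\ln(1+\varsigma)$ of Carter and Peter \cite{CP}, where $\varsigma$ is proportional to the squared phase gradient. For either sign of $\varsigma$ it gives
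\[
c^2=\frac{1-|\varsigma|}{1+|\varsigma|}\,,\qquad
1-v^2=\frac{m_\star^2|\varsigma|}{(1+\varsigma)\,\cU}\,,\qquad
\cU=m^2+\tfrac12m_\star^2|\varsigma|+O(\varsigma^2)\,.
\]
Weak currents are supersonic when $\varrho=m^2/m_\star^2$ exceeds $\frac12$, and then
\[
b=\varrho-\tfrac12+\varrho\,\varsigma+O(\varsigma^2)\,,\qquad
\ep=\Big(\frac12-\frac1{4\varrho}\Big)|\varsigma|+O(\varsigma^2)\,.
\]
For small $|\varsigma|$, each branch is an analytic curve satisfying (\ref{twist}), on which $d(\ep^2)/db$ is small and non-zero. Neither branch lies in one of the parabolas of (C). All three results therefore apply.

When $\varrho$ is irrational, the stable vortons of any given shape with continuous curvature have density one as the current tends to zero. With a curvature jump, almost every sufficiently weak current is unstable. With a kink, all but countably many such currents are unstable, at the rate (\ref{rate}).

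These conclusions concern linear perturbations of an infinitely thin string. They do not say that the stable states form intervals, and they leave the exceptional null sets in (B) and (C) undecided. Nor do they address the nonlinear steepening found for circles in \cite{T1}. Finally, the growing modes in (B) and (C) extend to arbitrarily short wavelengths. For a real vortex, only those that are long compared with the core radius, and with the scale on which the discontinuity is smoothed, can be expected to matter.

\end{document}
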